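# A Short Proof for Support-Aware Histograms in Two Passes

Claude

*Autonomous unpublished manuscript*

## Abstract

A support-aware histogram is a piecewise constant approximation of a distribution whose error is counted only on items of nonzero mass. Chen, Indyk and Wagner showed that two passes over a stream and polylogarithmic space suffice to compute one that is nearly optimal. We give a short proof of their theorem. The first pass cuts the domain at random samples, the second takes a sample median in each resulting interval, and each pass is analyzed by leaving out one sample. The proof does not use hierarchical heavy hitters, and it removes the $\mathrm{polylog}(k,1/\varepsilon)$ factor from the space bound. The same median estimate also gives a short proof of their one-pass upper bound, with better dependence on $k$ and $\varepsilon$.

## 1 Introduction

A histogram summarizes a distribution $P=(p_1,\dots,p_n)$ by a function on $[n]=\{1,\dots,n\}$ that is constant on each of a few intervals. On sparse data, the usual $L_1$ error of such a summary can be dominated by items that never occur. Chen, Indyk and Wagner (2022) therefore studied the *support-aware* error

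$$\mathrm{err}_P(f)=\sum_{i\in \mathrm{supp}(P)}|p_i-f(i)|.$$

Write $H_k$ for the set of histograms $f:[n]\to[0,1]$ with at most $k$ pieces, and let $\mathrm{OPT}_k=\min_{f\in H_k}\mathrm{err}_P(f)$. Their main theorem (Theorem 5.1 there) concerns a distribution given by a stream of insertions and deletions. It states that two passes and $O(k\log^2(n)/\varepsilon^3)\cdot\mathrm{polylog}(k,1/\varepsilon)$ space suffice to find, with constant failure probability, a histogram with $O(k/\varepsilon)$ pieces and error at most $\mathrm{OPT}_k+\varepsilon$.

Their proof, which is the only one we know of, controls every interval of a partition separately. It runs the hierarchical heavy hitters algorithm of Cormode et al. (2008) and converts the resulting tree nodes into intervals. Three lemmas show that these intervals are few, and that each is light or a singleton. A fourth lemma and a union bound show that the sample median is accurate in every interval.

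In this paper we bound only the expected total loss. This allows the partition to be chosen at random, and both parts of the analysis become symmetry arguments.

### 1.1 Our results

- **Two passes.** We prove the theorem with $O(k\log^2(n)/\varepsilon^3)$ bits of space, in the same model and with the same guarantees on pieces and error (Theorem 3.1). One counting argument (Lemma 3.2) replaces the tree construction and its three lemmas. A leave-one-out identity (Lemma 3.3) replaces the concentration argument for the median and the union bound. The only streaming result we use without proof is the $L_0$ sampler, which the original proof also uses.
- **One pass.** As a by-product, we obtain a one-pass algorithm that uses $O(\sqrt{nk}\,\log(n)/\varepsilon^2)$ words (Theorem 4.1). This implies Theorem 4.2 of Chen et al., where the bound is $O(\sqrt n\,k\log(n)/\varepsilon^3)\cdot\mathrm{polylog}(k\log(n/\varepsilon))$ words.

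We also include a condensed version of their one-pass lower bound, so that both sides of the gap between one and two passes can be checked here.

### 1.2 Related work

Our ingredients come from the following sources.

- From Chen et al. (2022) we keep the plan of partitioning the domain and then taking sample medians, along with the elementary inequality (1) below. Treating heavy and light parts separately in one pass is also their idea, as is the reduction in Appendix B.
- Fischer, Lachish and Vasudev (2016) use the partition into sampled points and the gaps between them for distribution testing. They show that the heavy gaps have small total mass. Here their bound would give $O((k/\varepsilon)\log(1/\varepsilon))$ pieces. We avoid the logarithm by bounding only the gaps that contain a breakpoint of the optimal histogram.
- Leaving out one sample is a classical technique in learning theory and geometry (Haussler et al., 1994; Gärtner and Welzl, 2001), and Lemma 3.2 is a standard use of it. The near-optimality of a sample median in expectation is also known. Anagnostides et al. (2022) derive it from the distribution of the median's rank.
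- Appendix A is a stripped-down form of precision sampling (Andoni et al., 2011; Jowhari et al., 2011), decoded with random signs as in Charikar et al. (2002). Section 4 uses one row of the Count-Min sketch (Cormode and Muthukrishnan, 2005).

## 2 Preliminaries

**Setting: strict turnstile streams.** The stream consists of $\mathrm{poly}(n)$ insertions and deletions of items of $[n]$, and no count ever becomes negative. The final counts are $m_i$, their sum is $m>0$, and $p_i=m_i/m$. Our algorithms keep a counter for $m$. We write $P(C)=\sum_{i\in C}p_i$, and assume $k\le n$ and $0<\varepsilon\le1$. Space includes random seeds, and a word is $\Theta(\log n)$ bits.

**Goal: a good constant on each interval.** For an interval $C$, let $\mathrm{err}_C(f)$ be the part of $\mathrm{err}_P(f)$ contributed by the items of $C$. Let $\mathrm{opt}(C)=\min_\gamma \mathrm{err}_C(\gamma)$ be the error of the best constant on $C$.

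Fix an optimal $f^*\in H_k$, and call an interval *split* if it is not contained in a single piece of $f^*$. Every family $\mathcal C$ of disjoint intervals satisfies

$$\sum_{C\in\mathcal C}\mathrm{opt}(C)\;\le\;\mathrm{OPT}_k+\sum_{C\in\mathcal C\text{ split}}P(C).\tag{1}$$

To see this, use the constant $0$ on the split intervals and the value of $f^*$ on the others.

**Sampling.** We sample both uniformly from the support and according to mass.

**Fact 2.1** ($L_0$ sampling; Jowhari et al., 2011, Theorem 2). *Let $C$ be an interval that is fixed before the pass and meets $\mathrm{supp}(P)$. There is a one-pass algorithm using $O(\log^2 n)$ bits that reports failure with probability at most $1/4$, and otherwise returns a uniformly random $i\in C\cap\mathrm{supp}(P)$ together with $m_i$. This describes its output up to total variation distance $1/(100n)$.*

If one of our algorithms calls for more than $n$ of these samplers, its space bound lets it store all the counts and return $f^*$ instead. Otherwise, treating the samplers as exact changes its success probability by at most $0.01$. We treat them as exact from now on, and subtract $0.01$ at the end.

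**Fact 2.2** (weak $L_1$ sampling). *Let $\alpha=1/160$. There is a one-pass algorithm using $O(\log^2n)$ bits that outputs an index $X\in[n]$ with $\Pr[X=i]\ge\alpha p_i$ for every $i$.*

This asks for much less than the $L_1$ sampler of Jowhari et al. (2011, Theorem 1) provides, since the remaining probability may be placed anywhere. Appendix A gives a direct proof.

## 3 Two-Pass Algorithm

Set $t=\lceil 100k/(\alpha\varepsilon)\rceil$ and $r=\lceil(150/\varepsilon)^2\rceil$.

**Sample medians.** The *sample median* $\gamma_C$ of an interval $C$ is computed in one pass by running $4r$ independent $L_0$ samplers on $C$. If at least $2r-1$ of them succeed, $\gamma_C$ is the median of the masses of the items returned by the first $2r-1$ successful ones. Otherwise $\gamma_C=0$.

> **Algorithm 1: Two-Pass Algorithm**
>
> **First pass:** Draw independent samples $X_1,\dots,X_t$ using Fact 2.2. Partition $[n]$ into *cells*: each sampled item is a cell, and so is each maximal interval of unsampled items.
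>
> **Second pass:** Compute $\gamma_C$ for every cell $C$. Output the histogram $f$ that equals $\gamma_C$ on each $C$.

**Theorem 3.1.** *Algorithm 1 uses $O(k\log^2(n)/\varepsilon^3)$ bits and outputs a histogram $f$ with $O(k/\varepsilon)$ pieces. With probability at least $0.9$,*

$$\mathrm{err}_P(f)\le \mathrm{OPT}_k+\varepsilon .$$

By (1), the algorithm loses only the mass of the split cells and the excess error of the sample medians. We bound the expectation of each loss by drawing one more sample and using symmetry.

**Lemma 3.2.** *The union $U$ of the split cells satisfies $\mathbb E[P(U)]\le\varepsilon/50$.*

*Proof.* Draw one more independent sample $X_0$. Since $U$ depends only on $X_1,\dots,X_t$, Fact 2.2 gives $\Pr[X_0\in U]\ge\alpha\,\mathbb E[P(U)]$.

Call one of $X_0,\dots,X_t$ *extreme* if it is strictly smaller than all other samples in its piece of $f^*$, or strictly larger than all of them. At most $2k$ samples are extreme, so by symmetry $X_0$ is extreme with probability at most $2k/(t+1)$.

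If $X_0$ is not extreme, its piece contains samples $X_a\le X_0\le X_b$ with $a,b\ge1$. The cell containing $X_0$ then lies inside $[X_a,X_b]$, so it is not split. Hence $\alpha\,\mathbb E[P(U)]\le 2k/(t+1)\le\alpha\varepsilon/50$. ∎

**Lemma 3.3.** *Every fixed interval $C$ satisfies $\mathbb E[\mathrm{err}_C(\gamma_C)]\le \mathrm{opt}(C)+\varepsilon P(C)/50$.*

*Proof.* Let $N=|C\cap\mathrm{supp}(P)|$. We may assume $N\ge1$, since otherwise both sides are zero. Let $Y$ be the mass of one more independent uniform item of $C\cap\mathrm{supp}(P)$. Then $P(C)=N\,\mathbb E[Y]$, and $\mathrm{err}_C(\gamma)=N\,\mathbb E|Y-\gamma|$ for every constant $\gamma$.

First condition on at least $2r-1$ samplers succeeding. The $2r-1$ masses defining $\gamma_C$, together with $Y$, are then i.i.d. Sort them as $Z_1\le\dots\le Z_{2r}$. If we leave out $Z_j$, the median of the rest is $Z_{r+1}$ when $j\le r$, and $Z_r$ when $j>r$. So the distances from each value to the median of the rest add up to

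$$\sum_{j=1}^r(Z_{r+j}-Z_j)+r(Z_{r+1}-Z_r)\;\le\;\sum_{j=1}^{2r}|Z_j-\gamma|+r(Z_{r+1}-Z_r),$$

where $\gamma$ is any constant. By symmetry, the left side has expectation $2r\,\mathbb E|Y-\gamma_C|$. Therefore

$$\mathbb E|Y-\gamma_C|\le \mathbb E|Y-\gamma|+\tfrac12\,\mathbb E[Z_{r+1}-Z_r].\tag{2}$$

We have $Z_r\le y<Z_{r+1}$ if and only if exactly $r$ of the values exceed $y$. With $q=\Pr[Y>y]$, this event has probability

$$\binom{2r}{r}q^r(1-q)^r\le\frac{(4q(1-q))^r}{\sqrt r}\le\frac{4q}{\sqrt r}.$$

Integrating over $y\ge0$ gives $\mathbb E[Z_{r+1}-Z_r]\le4\,\mathbb E[Y]/\sqrt r$. Multiplying (2) by $N$ and choosing the best $\gamma$, we find that the conditional expected error is at most $\mathrm{opt}(C)+2P(C)/\sqrt r$.

The number of failed samplers has mean and variance at most $r$. By Chebyshev's inequality, fewer than $2r-1$ succeed with probability at most $1/r$, and in that case the error is $P(C)$. The expected excess over $\mathrm{opt}(C)$ is thus at most $3P(C)/\sqrt r\le\varepsilon P(C)/50$. ∎

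*Proof of Theorem 3.1.* By (1), we have $\mathrm{err}_P(f)\le\mathrm{OPT}_k+D$, where

$$D=P(U)+\sum_{\text{cells }C}\big(\mathrm{err}_C(\gamma_C)-\mathrm{opt}(C)\big)\;\ge\;0 .$$

Apply Lemma 3.2 to the first term. Apply Lemma 3.3 to each cell, conditionally on the first pass. The cell masses sum to $1$, so $\mathbb E[D]\le\varepsilon/25$, and Markov's inequality gives $\Pr[D>\varepsilon]\le0.04$. Including the $0.01$ from Section 2, the failure probability is below $0.1$.

There are at most $2t+1=O(k/\varepsilon)$ cells, which bounds the number of pieces. The algorithm stores their endpoints and runs at most $t+4r(2t+1)=O(k/\varepsilon^3)$ samplers of $O(\log^2n)$ bits each. ∎

*Remark.* Any smaller constant failure probability is obtained by changing the numerical constants.

## 4 One-Pass Algorithm

With a single pass, the intervals must be chosen before the data is seen. We take blocks of equal length, and estimate the items of the few heavy blocks individually. Let $w=\lceil\sqrt{n/k}\,\rceil$, and let $B$ be the least power of two that is at least $100kw/\varepsilon^2$.

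> **Algorithm 2: One-Pass Algorithm**
>
> **Before the pass:** Divide $[n]$ into $\lceil n/w\rceil$ intervals of length at most $w$, called *blocks*. Draw a pairwise independent uniform hash function $h:[n]\to[B]$.
>
> **During the pass:** For each block $C$, keep its exact total count and compute $\gamma_C$. For each $b\in[B]$, keep the counter $A_b=\sum_{i:h(i)=b}m_i$.
>
> **After the pass:** Call a block $C$ *heavy* if $P(C)>\varepsilon/(2k)$, and *light* otherwise. Set $f=\gamma_C$ on each light block $C$, and $f(i)=A_{h(i)}/m$ for each item $i$ of a heavy block.

**Theorem 4.1.** *Algorithm 2 uses $O(\sqrt{nk}\,\log(n)/\varepsilon^2)$ words and outputs a histogram $f$ with $O(\sqrt{nk}/\varepsilon)$ pieces. With probability at least $0.9$, $\mathrm{err}_P(f)\le\mathrm{OPT}_k+\varepsilon$.*

*Proof.* The heavy blocks are determined by the input and contain at most $2kw/\varepsilon$ items. For each such item, $f(i)-p_i$ is nonnegative and has expectation at most $1/B$. So the total error $R$ on the heavy blocks has expectation at most $\varepsilon/50$.

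Fewer than $k$ blocks are split, so the split light blocks have total mass at most $\varepsilon/2$. Applying (1) to the light blocks gives $\mathrm{err}_P(f)\le\mathrm{OPT}_k+\varepsilon/2+D$, where

$$D=R+\sum_{C\text{ light}}\big(\mathrm{err}_C(\gamma_C)-\mathrm{opt}(C)\big)\ge0 .$$

Lemma 3.3 gives $\mathbb E[D]\le\varepsilon/25$, so $\Pr[D>\varepsilon/2]\le0.08$. Including the $0.01$ from Section 2, the failure probability is below $0.1$.

Both $\lceil n/w\rceil$ and $kw$ are $O(\sqrt{nk})$. The algorithm therefore keeps $O(\sqrt{nk}/\varepsilon^2)$ counters and samplers, each of $O(\log n)$ words. Its output has at most $\lceil n/w\rceil+2kw/\varepsilon$ pieces. ∎

**Lower bound.** For $K=O(\sqrt n)$, the following statement gives the $\Omega(\sqrt n)$ bound of Chen et al. (2022, Theorem 4.3). It is proved in Appendix B.

**Theorem 4.2.** *Let $\varepsilon\le1/40$ and $2\le K\le n/120$. Suppose a one-pass algorithm outputs, with probability at least $2/3$, some $f\in H_K$ with $\mathrm{err}_P(f)\le\mathrm{OPT}_2+\varepsilon$. Then it uses $\Omega(n/K)$ bits.*

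## A Proof of Fact 2.2

**The sketch.** Using the bound on the stream length, choose $L=O(\log n)$ with $2^L\ge\max(n,20m)$. Assign pairwise independent uniform $L$-bit strings to the items. Let $w_j=2^\ell$ if the string of item $j$ has exactly $\ell$ trailing zeros. Then $\Pr[w_j\ge y]\le1/y$ for all $y>0$, and $\Pr[w_j\ge y]\ge1/(2y)$ for $1\le y\le2^L$.

Draw $d=\lceil12\ln(2n)\rceil$ independent functions $\sigma:[n]\to\{\pm1\}$, each with pairwise independent uniform values. For each one, maintain the integer $T_\sigma=\sum_j\sigma(j)w_jm_j$. At the end, $\sigma$ *votes* for every $j$ with $\sigma(j)T_\sigma>0$. We scan the items and output one with the most votes. The counters and seeds take $O(\log^2n)$ bits.

**Analysis.** Put $z_j=w_jp_j$ and fix $i\in\mathrm{supp}(P)$. The event $z_i\ge20$ has probability at least $p_i/40$. Conditioning on it leaves the distribution of each other $z_j$ unchanged, so

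$$\mathbb E\sum_{j\ne i}\min(z_j^2,16)\le\sum_{j\ne i}\int_0^4 2y\cdot\frac{p_j}{y}\,dy\le8 .$$

With conditional probability at least $1/2$, the sum is below $16$. In that case no term is truncated, so $\sum_{j\ne i}z_j^2<16$.

Fix such weights. By Chebyshev's inequality, $|\sum_{j\ne i}\sigma(j)z_j|<20$ with probability at least $0.96$, and then $T_\sigma$ has sign $\sigma(i)$. Thus $\sigma$ votes for $i$ with probability at least $0.96$, and for any given $j\ne i$ with probability at most $0.54$. By Hoeffding's inequality and a union bound, $i$ is the only item with more than $3d/4$ votes, except with probability at most $ne^{-2(0.21)^2d}\le1/2$. Altogether,

$$\Pr[X=i]\ge\frac{p_i}{40}\cdot\frac12\cdot\frac12=\frac{p_i}{160}.\qquad∎$$

## B Proof of the one-pass lower bound

Following Chen et al. (2022), we reduce from Augmented Indexing. Alice holds $x\in\{0,1\}^t$, while Bob holds $j$ and $x_1,\dots,x_{j-1}$. A single message from Alice that lets Bob recover $x_j$ with probability $2/3$ needs $\Omega(t)$ bits (Miltersen et al., 1998; Bar-Yossef et al., 2004).

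**The reduction.** Let $u=4K$ and $t=\lfloor n/(3u)\rfloor\ge10$. Divide the first $3ut$ items into $t$ consecutive blocks, each made of $u$ consecutive triples. Call the first item of a triple its *head*.

For each $i$ with $x_i=1$, Alice inserts one copy of every item of block $i$. She sends Bob the memory state and the number $\sum_ix_i$.

Bob deletes her insertions in the blocks before $j$, and inserts $t$ copies of each head of block $j$. He can compute the final total $m$, which is at most $4ut$, so $\varepsilon m\le0.1ut$. From the output $f$ he forms $g=mf$ and $\Delta=\sum_e|g(e)-t|$, where $e$ ranges over the heads of block $j$. He answers $0$ exactly when $\Delta\le\varepsilon m$. We check that he is right whenever the algorithm succeeds.

**Case $x_j=0$.** The support consists of the heads of block $j$, which have count $t$, followed by items of count $1$. Hence $\mathrm{OPT}_2=0$, and $\Delta\le m\cdot\mathrm{err}_P(f)\le\varepsilon m$.

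**Case $x_j=1$.** Comparing with the constant $1/m$ gives $m\cdot\mathrm{err}_P(f)\le ut+\varepsilon m\le1.1ut$. The function $g$ is constant on at least $u-K=3u/4$ triples of block $j$. On such a triple with head $e$, the two items of count $1$ contribute $2|g(e)-1|\ge2(t-1)-2|g(e)-t|$ to $m\cdot\mathrm{err}_P(f)$. Therefore

$$1.1ut\ge1.5u(t-1)-2\Delta\ge1.35ut-2\Delta,$$

which gives $\Delta\ge0.125ut>\varepsilon m$.

The message consists of the memory state and $O(\log t)$ further bits, so the state has $\Omega(t)=\Omega(n/K)$ bits. ∎
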